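\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\H{{\mathrm H}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\G{{\mathcal G}}
\def\m{{\mathfrak m}}
\def\Ysm{Y_{\mathrm{sm}}}
\def\Ysing{Y_{\mathrm{sing}}}
\def\ssb{(\sigma\bar{\sigma})}

\begin{document}

\title{Closures of leaves on hypersurfaces in holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be an ample hypersurface in a holomorphic symplectic manifold of dimension $2n\geq 4$. When $Y$ is smooth, we prove that the Zariski closure of every leaf of the characteristic foliation has odd dimension, and that only countably many such closures occur. When $Y$ is singular in codimension at least four, the very general leaf is Zariski dense. This is optimal: for every $n$ we construct an ample hypersurface in an irreducible holomorphic symplectic manifold which is singular in codimension three and whose generic leaf is compact.
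\end{abstract}

\section{Introduction}

This article studies the Zariski closures of the leaves of characteristic foliations. The known theorems describe the generic leaf on a smooth hypersurface. We obtain results about every leaf, and we find the exact codimension in which singularities can change the behaviour of the generic one.

The setting is the following. Let $(X,\sigma)$ be a projective holomorphic symplectic manifold of dimension $2n\geq 4$ and let $Y\subset X$ be a hypersurface. The null directions of $\sigma|_Y$ form the {\em characteristic foliation\/} $F$ on the smooth locus of $Y$. Suppose for the moment that $Y$ is smooth and that $X$ is irreducible, with Beauville-Bogomolov form $q$. Sawon~\cite{sawon} proved that if $q(Y,Y)<0$ then all leaves are rational curves and the space of leaves is a holomorphic symplectic manifold. Hwang and Viehweg~\cite{hv} showed that the leaves cannot all be compact if $Y$ is ample, which is Conjecture~4 of~\cite{sawon}. Amerik and Campana~\cite{ac} extended this to all smooth $Y$ which are not uniruled. Campana conjectured that the closure of a very general leaf has dimension $1$, $n$, or $2n-1$ according as $q(Y,Y)$ is negative, zero, or positive. After work of Amerik and Guseva~\cite{ag} on four-folds, Abugaliev~\cite{ab1,ab2} proved this, assuming the existence of a Lagrangian fibration when $q(Y,Y)=0$. Anella and Huybrechts~\cite{ah} survey these results.

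Two questions remain: what do the special leaves look like, and how much smoothness is needed? Our main result, Theorem~\ref{main}, bears on both, and does not require $X$ to be irreducible. It says that {\em if an ample hypersurface $Y$ contains an $F$-invariant subvariety of even dimension on which $\sigma$ has rank $2r$, then the singular locus of $Y$ is non-empty and has dimension at least $2r$.} The bound is attained for all possible values of the dimension and the rank.

For smooth ample $Y$ it follows that the closure of every leaf has odd dimension. It also follows that there are finitely many invariant subvarieties of each degree, and in particular at most countably many compact leaves (Theorem~\ref{smooth}). Abugaliev~\cite[Section~5]{ab2} conjectured that, for irreducible $X$, such a hypersurface contains no smaller coisotropic subvariety, and he proved this for subvarieties of codimension two in $X$. We obtain the conjecture in every even codimension. We do not settle it in odd codimension.

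For singular ample $Y$, the main result shows that the very general leaf is still dense if the singular locus has codimension at least four in $Y$. One might hope that normality is enough, since the hypersurfaces with compact leaves of higher genus in~\cite[Subsection~3.1]{sawon} are not normal. This is false. For every $n\geq 2$ we find an ample hypersurface in the Hilbert scheme of $n$ points on a K3 surface which is singular in codimension three and whose generic leaf is a compact curve of genus $(n-1)2^{n-1}+1$ (Theorem~\ref{example}). For $n=2$ it has only ordinary double points. So the theorems of Hwang and Viehweg, Amerik and Campana, and Abugaliev already fail for nodal hypersurfaces.

When $X$ is irreducible we can also dispense with ampleness. Theorem~\ref{campana} proves Campana's Conjecture for all normal $\Q$-factorial hypersurfaces, nef or not, and so for all hypersurfaces singular in codimension at least four. As in the smooth case, we assume the existence of a Lagrangian fibration when $q(Y,Y)=0$.

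Section~2 contains the proof of the main result, and Section~3 the examples which show that it is sharp. Section~4 treats Campana's Conjecture. In Section~5 we observe that the Holomorphic Weinstein Conjecture of~\cite{sawon} follows from theorems of Demailly and Brunella.

The main tool is a projective structure along the leaves. Such structures were studied by Deroin and Guillot~\cite{dg}. They construct them by Kodaira vanishing, and their index theorem gives the vanishing of the top power of $c_1(F)$ for a regular foliation with a projective structure on a compact manifold of even dimension. We apply this mechanism, through Bott's argument~\cite{bott}, to singular invariant subvarieties, and we use $\sigma$ to eliminate the contribution of the singularities of $Y$. The computation with $q$ in Section~4 follows Abugaliev~\cite{ab2}, who also deforms a class of positive square to an ample one.

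\section{Characteristic foliations and invariant subvarieties}

\subsection{Invariant subvarieties}

Until Section~5, $X$ is projective of dimension $2n\geq 4$. Hypersurfaces and subvarieties are closed, reduced, and irreducible, and the empty set has negative dimension. We use the same symbols for divisors, closed forms, and their cohomology classes. The symplectic form identifies $F$ with the conormal bundle of $\Ysm$, so $F\cong\O(-Y)|_{\Ysm}$.

\begin{dfn}
A subvariety $Z\subset Y$ is invariant if it is not contained in $\Ysing$ and $F$ is tangent to $Z$ at its generic point. The rank of $\sigma$ on $Z$ means its rank at the generic point. A first integral is a rational function on $Y$ which is constant along the leaves.
\end{dfn}

An irreducible subvariety which is the Zariski closure of a union of leaves is invariant. So is a coisotropic subvariety $Z\subset Y$ which meets $\Ysm$, because
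$$F=TY^{\perp}\subset TZ^{\perp}\subset TZ.$$
The rank of $\sigma$ on an invariant subvariety is smaller than the dimension. On an invariant divisor of $Y$ it is therefore $2n-4$, the least possible value in codimension two in $X$. We will use the following theorem of Bonnet~\cite{bonnet}: the codimension in $Y$ of the closure of a very general leaf equals the transcendence degree of the field of first integrals.

\subsection{Projective structures along the leaves}

\begin{lem}
\label{projective}
Suppose that $Y$ is nef and big and that $\dim\Ysing\leq 2n-4$. Then there is a holomorphic vector bundle $E$ on $\Ysm$, with transition matrices which are locally constant along the leaves, such that $c_2(E)=-Y^2$ in $\H^4(\Ysm,\C)$.
\end{lem}

\begin{prf}
By Kawamata-Viehweg vanishing, $\H^1(X,\O(2Y))$ and $\H^2(X,\O(Y))$ are zero. Hence $\H^1(Y,\O(2Y)|_Y)=0$. On a Cohen-Macaulay space, removing an analytic subset of codimension at least three does not change the first cohomology of a line bundle~\cite{scheja}. Thus $\H^1(\Ysm,F^{-2})=0$ in the analytic topology.

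Cover $\Ysm$ by foliated charts $U_i$, with coordinate $z_i$ along the leaves. The Schwarzian derivatives $\{z_i,z_j\}dz_j^2$, computed along the leaves, form a cocycle with values in $F^{-2}$. After refining the cover we can write
$$\{z_i,z_j\}dz_j^2=Q_j-Q_i,\qquad Q_i\in\H^0(U_i,F^{-2}).$$
The equation $\{w_i,z_i\}dz_i^2=Q_i$ reduces to a linear differential equation of second order with holomorphic parameters. After a further refinement it has a solution $w_i$ which is again a coordinate along the leaves. The chain rule gives $\{w_i,z_j\}=\{w_j,z_j\}$. Therefore $w_i=g_{ij}(w_j)$ for a unique holomorphic map $g_{ij}:U_i\cap U_j\rightarrow\mathrm{PGL}(2,\C)$ which is locally constant along the leaves.

The cocycle $g_{ij}$ defines a $\P^1$-bundle over $\Ysm$, and the $w_i$ define a section $w$. Differentiating $w$ along the leaves identifies $F$ with the pull-back by $w$ of the vertical tangent bundle. Let $E$ be the rank three bundle of vector fields on the fibres, whose transition matrices are $\mathrm{Ad}(g_{ij})$. Filtering $E$ by the order of vanishing at $w$ gives the quotients $F$, $\O$, and $F^{-1}$. Hence $c(E)=(1-Y)(1+Y)$.
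\end{prf}

\subsection{Parity and rigidity}

If $Y$ is nef and big then a large multiple of $Y$ defines a birational morphism on $X$, by the Basepoint-free Theorem. Denote its exceptional locus by $B$. It does not contain $Y$, and it is empty when $Y$ is ample.

\begin{thm}
\label{main}
Let $Y$ be a nef and big hypersurface in a projective holomorphic symplectic manifold of dimension $2n\geq 4$. Let $Z\not\subset B$ be an invariant subvariety of even dimension, on which $\sigma$ has rank $2r$. Then $\dim\Ysing\geq 2r$.
\end{thm}

\begin{prf}
Put $\dim Z=2m$ and let $\mu:\tilde{Z}\rightarrow Z$ be a resolution. The class of $Y$ is represented by a semi-positive $(1,1)$-form which is positive outside $B$. Since $\mu^*\sigma^r$ is a non-zero holomorphic form,
\begin{equation}
\label{positive}
\int_{\tilde{Z}}Y^{2m-2r}\sigma^r\bar{\sigma}^r>0.
\end{equation}
Assume that $\dim\Ysing<2r$. We will show that this integral vanishes. Note that $2r\leq 2m-2\leq 2n-4$, so Lemma~\ref{projective} applies.

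In the algebra of smooth complex forms on $\Ysm$, let $I$ be the ideal generated by the $(1,0)$-forms which annihilate $F$. It is generated locally by the differentials of the transverse coordinates, so $dI\subset I$. Also $\sigma|_Y\in I^2$. Glue the trivial connections in the given trivializations of $E$ with a partition of unity. The differentials of the transition matrices have entries in $I$, and hence so do the connection matrices and the curvature. Thus $Y^2=-c_2(E)$ is represented on $\Ysm$ by a form $u\in I^2$, and $Y^{2m-2r}\sigma^r$ is represented by
$$u^{m-r}\wedge\sigma^r\in I^{2m}.$$
Because $F$ is tangent to $Z$, the pull-back of $I$ at a generic point of $\tilde{Z}$ is generated by $2m-1$ one-forms. So the pull-back of $u^{m-r}\wedge\sigma^r$ vanishes generically, and by continuity on all of $U:=\mu^{-1}(\Ysm)$. We conclude that the class $Y^{2m-2r}\sigma^r$ restricts to zero on $U$.

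Next, the class $\sigma^r$ lies in step $2r$ of the Hodge filtration. This step is zero in the cohomology of any algebraic set of dimension less than $2r$~\cite[III, 8.2.4]{deligne}. Hence $\sigma^r$ restricts to zero in $\H^{2r}(\Ysing,\C)$, and so does its conjugate. It follows that $\mu^*\bar{\sigma}^r$ lifts to
$$\H^{2r}(\tilde{Z},\tilde{Z}\backslash U;\C)=\H^{2r}_c(U,\C).$$
The integral in~(\ref{positive}) is the pairing of this lift with the restriction of $Y^{2m-2r}\sigma^r$ to $U$. It is therefore zero, a contradiction.
\end{prf}

\begin{thm}
\label{smooth}
Let $Y$ be a smooth ample hypersurface in a projective holomorphic symplectic manifold $X$ of dimension at least four. Then
\begin{enumerate}
\item every invariant subvariety, and in particular the Zariski closure of every leaf, has odd dimension,
\item there are finitely many invariant subvarieties of each degree, and each one is the Zariski closure of a leaf,
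\item $Y$ contains no coisotropic subvariety of even codimension in $X$.
\end{enumerate}
If $Y$ is smooth, nef, and big, the same holds for subvarieties not contained in $B$.
\end{thm}

\begin{prf}
We only consider subvarieties not contained in $B$. The first statement is Theorem~\ref{main} with $\Ysing=\emptyset$, and the third is a special case of it.

The invariant subvarieties of given degree and dimension $d$ form a constructible subset of the Chow variety. If this subset were infinite it would contain an irreducible curve. The closure of the union of the corresponding subvarieties would be invariant of dimension $d+1$. But $d$ and $d+1$ cannot both be odd.

In particular, there are only countably many invariant subvarieties. A very general point of an invariant subvariety $Z$ lies neither in $B$ nor in a smaller invariant subvariety. The leaf through this point has closure $Z$.
\end{prf}

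\begin{rmk}
When $X$ is irreducible, a smooth hypersurface with $q(Y,Y)>0$ is nef and big~\cite{ab2,ah}. Theorem~\ref{smooth} therefore applies to all of them. The case $Z=Y$ of the second statement recovers the main theorem of~\cite{ab2}.
\end{rmk}

\begin{thm}
\label{dense}
Let $Y$ be an ample hypersurface in a projective holomorphic symplectic manifold of dimension at least four. If $\Ysing$ has codimension at least four in $Y$, then $Y$ contains no invariant divisor, and the very general leaf is Zariski dense in $Y$.
\end{thm}

\begin{prf}
An invariant divisor has even dimension, and $\sigma$ has rank $2n-4$ on it. Since $\dim\Ysing\leq 2n-5$, Theorem~\ref{main} shows that there is none. So every first integral is constant, and Bonnet's Theorem applies.
\end{prf}

\section{Examples}

\subsection{Closures of every odd dimension}

Let $A$ be an abelian surface and $X=A^n$. Let $Y$ be the inverse image of a generic very ample divisor on $(A/\pm 1)^n$; it is smooth and ample. For $1\leq m\leq n$, the subvariety $T=A^m\times\{0\}$ is a component of the fixed locus of an element of $\{\pm 1\}^n$. This element preserves $\sigma$ and the local equations of $Y$, so the Hamiltonian vector fields of these equations are tangent to $T$. Hence $Y\cap T$ is invariant. By Theorem~\ref{smooth} it is the closure of a leaf, and it has dimension $2m-1$.

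\subsection{Prescribing an invariant subvariety}

Let $Z\subset X$ be a submanifold of dimension $2m$ on which $\sigma$ has constant rank $2r<2m$. Linear algebra requires $2m\leq n+r$. All such values occur: take $X=S^n$ for a projective K3 surface $S$, and $Z=S^r\times C^{2m-2r}\times\{\mathrm{point}\}$ for a smooth curve $C\subset S$.

The form $\sigma$ identifies the kernel $K$ of $\sigma|_Z$ with a subbundle of the conormal bundle of $Z$. Let $\mathcal{J}$ be the ideal of functions which vanish on $Z$ and whose differentials along $Z$ lie in $K$. Let $Y$ be defined by a generic section of $\mathcal{J}\otimes L$, with $L$ sufficiently ample. By Bertini's Theorem $Y$ is smooth away from $Z$. Along $Z$ it is singular at the zeros of a generic section of $K\otimes L$, a locus of dimension $2r$. Since $Z$ is invariant by construction, the bound in Theorem~\ref{main} is attained.

\subsection{Hilbert schemes of K3 surfaces with an involution}

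Fix $n\geq 2$. By van Geemen and Sarti~\cite[Propositions~2.3 and~2.7]{vgs}, there is a K3 surface $S$ with a symplectic involution $\iota$ and an invariant ample class $H$ such that
$$\mathrm{Pic}S=\Z H\oplus E_8(-2),\qquad H^2=4n-4.$$
Moreover, both eigenspaces of $\iota$ in $\H^0(S,H)\cong\C^{2n}$ have dimension $n$, and each vanishes at exactly four of the eight fixed points of $\iota$. The degree of any curve on $S$ is a multiple of $H^2$, so all members of $|H|$ are reduced and irreducible.

Let $V$ be one of the eigenspaces and let $P\cong\P^{n-1}$ be the corresponding linear system. In $X=\mathrm{Hilb}^nS$ consider
$$Y:=\{\xi\in\mathrm{Hilb}^nS\,|\,\xi\subset C\mbox{ for some }C\in P\}.$$
We give $Y$ the scheme structure defined by the determinant of the evaluation map $V\otimes\O_X\rightarrow H^{[n]}$, where $H^{[n]}$ is the bundle with fibres $\H^0(H|_{\xi})$. The same construction with a complete linear system appears in~\cite[Section~6]{sawon}, where it produces rational leaves.

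\begin{thm}
\label{example}
The divisor $Y\subset\mathrm{Hilb}^nS$ is an ample normal hypersurface, and $\Ysing$ has codimension three in $Y$. The generic leaf of its characteristic foliation is a compact curve of genus $(n-1)2^{n-1}+1$. When $n=2$, the surface $S$ can be chosen so that $Y$ has only ordinary double points.
\end{thm}

We need three lemmas. The first uses the method of Lazarsfeld~\cite{lazarsfeld}.

\begin{lem}
\label{ample}
Every subscheme of $S$ of length at most $n$ imposes independent conditions on $|H|$, and $\O(Y)=\det H^{[n]}$ is ample.
\end{lem}

\begin{prf}
Let $\zeta\subset S$ have length $d$, put $e=h^1(\I_{\zeta}(H))$, and form the universal extension
$$0\rightarrow\O_S^{\oplus e}\rightarrow\G\rightarrow\I_{\zeta}(H)\rightarrow 0.$$
We claim that $\G$ is slope stable. Otherwise it has a stable torsion-free quotient $\mathcal{Q}$ of degree less than $H^2$, and hence of degree at most zero. Then $\mathrm{Hom}(\I_{\zeta}(H),\mathcal{Q})=0$, so $\O_S^{\oplus e}\rightarrow\mathcal{Q}$ is non-zero, and stability forces $\mathcal{Q}\cong\O_S$. This contradicts the universality of the extension.

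The Mukai vector of $\G$ is $(e+1,H,2n-1-d+e)$. Its square is at least $-2$ by stability, which says that
$$(e+1)(2n-1-d+e)\leq 2n-1.$$
If $d\leq n$ then $e=0$, which is the first statement. In particular, $H$ embeds $S$ in $\P^{2n-1}$. If $d=n+2$ and $n\geq 3$ then $e\leq 1$.

Sending $\xi$ to its span $\langle\xi\rangle\cong\P^{n-1}$ defines a morphism from $X$ to a Grassmannian, and $\det H^{[n]}$ is the pull-back of the Pl{\"u}cker bundle. We must show that the fibres are finite. For $n=2$ this holds because $S$ contains no line. For $n\geq 3$, the scheme $\Sigma=S\cap\langle\xi\rangle$ has length at most $n+1$, since a subscheme of length $n+2$ would have $e\geq 2$. Suppose that it has length $n+1$. Then the image of $\H^0(S,H)$ in $\H^0(H|_{\Sigma})$ is a hyperplane. The subschemes of $\Sigma$ of length $n$ correspond to the lines in the socles of its local rings. By the first statement, none of these lines lies in the hyperplane. So each socle is one-dimensional, and there are finitely many such subschemes.
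\end{prf}

\begin{lem}
\label{jets}
\begin{enumerate}
\item The base scheme of $P$ consists of four reduced points.
\item The pencils in $P$ whose members have a common singular point, not fixed by $\iota$, form a set of dimension at most $2n-8$.
\item If $n\geq 3$ then $V\rightarrow H\otimes\O_S/\m_p^3$ has rank at least two for all $p\in S$.
\end{enumerate}
\end{lem}

\begin{prf}
If $\zeta$ is $\iota$-invariant of length at most $n$, then by Lemma~\ref{ample} the space $V$ maps onto the corresponding eigenspace of $\H^0(H|_{\zeta})$. Taking $\zeta=\{p,\iota p\}$ shows that the base points are fixed points. Near a fixed point there are coordinates in which $\iota(x,y)=(-x,-y)$, so every subscheme of length two supported there is invariant. At a base point $p$ it follows that $V$ spans $H\otimes\m_p/\m_p^2$. This proves the first statement.

Suppose $p\neq\iota p$. Two members of $P$ which are singular at $p$ are also singular at $\iota p$. Counting the base points, their intersection number is at least $12$, which is impossible for $n\leq 3$. For $n\geq 4$ take $\zeta=\eta\cup\iota\eta$, where $\eta$ is any subscheme of length two at $p$. This shows that $V\rightarrow H\otimes\O_S/\m_p^2$ is surjective. So being singular at $p$ imposes six conditions on a pencil. The pencils in $P$ form a variety of dimension $2n-4$ and $p$ varies in a surface, which gives the second statement.

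The third statement follows from the first at a base point, and from the previous paragraph if $p\neq\iota p$. At any other fixed point take $\zeta$ with ideal $(y,x^3)$; the relevant eigenspace is spanned by $1$ and $x^2$.
\end{prf}

\begin{lem}
\label{singular}
The scheme $Y$ is irreducible and $\dim\Ysing\leq 2n-4$.
\end{lem}

\begin{prf}
Let $\tilde{Y}\subset X\times P$ be the scheme of pairs $(\xi,C)$ with $\xi\subset C$. It is the zero scheme of a section of $H^{[n]}\boxtimes\O(1)$. Its fibres $\mathrm{Hilb}^nC$ over $P$ are irreducible of dimension $n$~\cite{aik}. So $\tilde{Y}$ is irreducible of dimension $2n-1$, and $Y$ is irreducible. The projection $\tilde{Y}\rightarrow Y$ is an isomorphism away from the locus $Y_2$ of subschemes which lie in the base scheme of a pencil. We bound $Y_2$ and $\tilde{Y}_{\mathrm{sing}}$ in turn. We use Brian{\c{c}}on's Theorem~\cite{briancon} that the subschemes of length $k$ supported at a point of $S$ form an irreducible variety of dimension $k-1$, whose generic member is curvilinear.

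Suppose the support of $\xi$ has $n-j$ points, of which $l$ are fixed by $\iota$. Such $\xi$ form a locus of codimension $j+2l$ in $X$, and those with a given support form a family of dimension $j$. To bound $Y_2$ we may assume $j+2l\leq 3$. Consider pairs consisting of $\xi$ and a pencil whose base scheme contains $\xi$. This base scheme is finite, and there are three cases.
\begin{itemize}
\item The members of the pencil have no common singular point on $\xi$. Then the base scheme is curvilinear along $\xi$, so each pencil gives finitely many $\xi$. These pairs have dimension at most $2n-4$.
\item They have a common singular point which is not fixed. By Lemma~\ref{jets} these pairs have dimension at most $(2n-8)+3$.
\item They have a common singular point on $\xi$ which is fixed. Then the pencil lies in one of eight proper subspaces of $P$, and $j\leq 1$. These pairs have dimension at most $(2n-6)+1$.
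\end{itemize}
Thus $\dim Y_2\leq 2n-4$.

If $f$ is the equation of $C$, then $\tilde{Y}$ is smooth at $(\xi,C)$ provided that
\begin{equation}
\label{derivative}
\mathrm{Hom}(\I_{\xi},\O_{\xi})\oplus V\rightarrow\H^0(H|_{\xi}),\qquad(\phi,v)\mapsto\phi(f)+v|_{\xi}
\end{equation}
is surjective. The first summand decomposes over the points of $\xi$. At a point where $\I_{\xi}=(y,x^k)$ and $f=ay+bx^k$, its image is the ideal $(a,b)\O_{\xi}$. At a smooth point of $C$ this is the unit ideal. So at a singular point of $\tilde{Y}$ the subscheme $\xi$ meets $C_{\mathrm{sing}}$.

Suppose $\tilde{Y}_{\mathrm{sing}}$ has a component of dimension at least $2n-3$. The generic member of $P$ is smooth, by Lemma~\ref{jets} and Bertini's Theorem. So this component lies over a divisor $\Delta\subset P$, with fibres of dimension $n-1$. Let $(\xi,C)$ be a generic point of it. The subschemes of $C$ which meet $s$ of its singular points form a family of dimension at most $n-s$. Hence $\xi$ meets exactly one singular point $p$, and its part at $p$ is generic among the subschemes of $S$ of some length $k$ supported there. We can therefore write $\I_{\xi}=(y,x^k)$ near $p$, with $y=0$ not tangent to $C$. Then $b(x,0)$ vanishes to order $\nu-k$, where $\nu$ is the multiplicity of $C$ at $p$. So $(a,b)\O_{\xi}$ has colength at most $\min(k,\nu-k)$.

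We claim that $\nu\leq 3$. For $n=2$ this holds because $C$ is an irreducible plane quartic. Let $n\geq 3$ and suppose $\nu\geq 4$. Differentiating the equation of $C$ along $\Delta$ gives an $(n-1)$-dimensional subspace of $V$ which vanishes to order three at $p$. This contradicts the third part of Lemma~\ref{jets}.

The colength is therefore at most one. Finally, $p$ is not a base point, since the members of $P$ which are singular at a base point have codimension two. So some element of $V$ is non-zero at $p$, and~(\ref{derivative}) is surjective. This is a contradiction.
\end{prf}

\begin{prf}{\bf of Theorem~\ref{example}}
By Lemmas~\ref{ample} and~\ref{singular}, $Y$ is an ample normal hypersurface. We now find its leaves.

A generic curve $C\in P$, with equation $f$, is smooth of genus $2n-1$, and $\iota$ has four fixed points on it. So $C'=C/\iota$ has genus $n-1$. For $v\in V$ let $\alpha_v$ be the residue along $C$ of $v\sigma_S/f$. These one-forms are $\iota$-invariant and span a space of dimension $n-1$, so they are exactly the pull-backs of the holomorphic one-forms on $C'$.

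Let $\xi=\{p_1,\ldots,p_n\}\subset C$ be generic. A tangent vector $w$ to $Y$ at $\xi$ consists of vectors $w_i\in T_{p_i}S$ such that $df(w_i)+v(p_i)=0$ for some $v\in V$ and all $i$. If $u=(u_i)$ with $u_i\in T_{p_i}C$, then
$$\sigma(u,w)=\sum_i\sigma_S(u_i,w_i)=\sum_i\alpha_v(u_i).$$
This vanishes for all $w$ when $u$ is tangent to a fibre of
$$\mathrm{Sym}^nC\rightarrow\mathrm{Sym}^nC'\rightarrow\mathrm{Pic}^nC'.$$
So the fibre $\Gamma$ over a generic line bundle $M$ is a smooth curve tangent to $F$. The singular points of $Y$ on $\mathrm{Sym}^nC$ lie in $Y_2$, so they are subschemes of $C\cap C_1$ for other members $C_1\in P$. These form a family of dimension at most $n-2$, which cannot dominate $\mathrm{Pic}^nC'$. Hence $\Gamma\subset\Ysm$.

The linear system $|M|$ is a pencil without base points, and $\Gamma\rightarrow|M|$ has degree $2^n$. The pencil avoids any given subset of codimension two in $\mathrm{Sym}^nC'$. Thus $4n-4$ of its members have a single double point, and four other members are reduced and contain a single branch point of $C\rightarrow C'$. The monodromy around one of the latter changes the lift to $C$ of exactly one of the $n$ points. The monodromy is also transitive on the $n$ points, so $\Gamma$ is connected and is a leaf. The fibres of $\Gamma$ over the two kinds of special members have $2^n-2^{n-2}$ and $2^{n-1}$ points respectively. By the Riemann-Hurwitz formula
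$$2g(\Gamma)-2=-2^{n+1}+(4n-4)2^{n-2}+4\cdot 2^{n-1}=(n-1)2^n.$$
Theorem~\ref{dense} now shows that the codimension of $\Ysing$ is exactly three.

Let $n=2$. Then $S$ is a quartic in $\P^3$, with $V=\langle x_0,x_1\rangle$, whose equation is even in $(x_2,x_3)$. A very general quartic of this form has the same Picard lattice as $S$, so we may take $S$ to be very general. The members of $P$ are plane quartics in coordinates $(u:x_2:x_3)$ which are even in $u$. The singular quartics of this kind form three irreducible families, according as a singular point is $(1:0:0)$, lies on $u=0$, or is not fixed. Each family contains one of the nodal curves
$$x_2x_3(u^2-x_2^2-x_3^2)=0,\qquad(u^2-x_2^2)(u^2-x_3^2)=0.$$
So singularities worse than nodes occur in codimension at least two, and we may assume that they do not occur in the pencil $P$.

The points of $Y_2$ are the pairs of distinct base points. There $Y$ has the local equation $xy'-x'y=0$, where $(x,y)$ and $(x',y')$ are coordinates at the two points. At a node of $C$ the ideal $(a,b)\O_{\xi}$ has colength at most one, and no node is a base point. So~(\ref{derivative}) is surjective unless $\xi$ consists of two distinct nodes of $C$. Near such a point $Y$ is given by $t(p)=t(p')$, where $t$ is a local parameter of the pencil, and $t$ has non-degenerate critical points at both nodes. In both cases the singularity is an ordinary double point.
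\end{prf}

\begin{rmk}
The curves $C'$ move in a complete linear system on the K3 surface which resolves $S/\iota$. The proof shows that the space of leaves is birational to the corresponding Beauville-Mukai system, of dimension $2n-2$. So the symplectic reduction of~\cite{sawon} can be carried out on an ample normal hypersurface.
\end{rmk}

\section{Campana's Conjecture}

In this section $X$ is irreducible and $\omega$ is a K{\"a}hler class. The form $q$ has signature $(1,b_2-3)$ on real $(1,1)$-classes, and $q(Y,\omega)>0$. For $(1,1)$-classes $\alpha_i$, with $q_{ij}=q(\alpha_i,\alpha_j)$, Fujiki's relation gives positive constants $c$ and $c'$ such that
\begin{eqnarray*}
\int_X\alpha_1\alpha_2\ssb^{n-1} & = & c\,q_{12}, \\
\int_X\alpha_1\alpha_2\alpha_3\alpha_4\ssb^{n-2} & = & c'(q_{12}q_{34}+q_{13}q_{24}+q_{14}q_{23}).
\end{eqnarray*}

\begin{dfn}
A hypersurface $Y$ with $q(Y,Y)=0$ is of Lagrangian type if there is a birational map from $X$ to a projective irreducible holomorphic symplectic manifold $X'$, with a Lagrangian fibration $\pi:X'\rightarrow\P^n$, which takes $\O(kY)$ to $\pi^*\O(d)$ for some $k,d>0$.
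\end{dfn}

The SYZ Conjecture predicts that this condition always holds. It does for the four known deformation types (see the references in~\cite{ab2}), and a general proof has been announced in~\cite{openai}. We keep it as a hypothesis.

\begin{thm}
\label{campana}
Let $Y$ be a normal $\Q$-factorial hypersurface in a projective irreducible holomorphic symplectic manifold of dimension $2n\geq 4$. The Zariski closure of a very general leaf is
\begin{enumerate}
\item a rational curve, if $q(Y,Y)<0$,
\item a Lagrangian subvariety, if $q(Y,Y)=0$ and $Y$ is of Lagrangian type,
\item all of $Y$, if $q(Y,Y)>0$.
\end{enumerate}
\end{thm}

A hypersurface which is singular in codimension at least four is locally factorial~\cite[XI, 3.14]{sga2}, so the theorem applies to it. The difficulty is that a singular $Y$ need not be nef, and the Lefschetz Hyperplane Theorem is not available. We will deform $Y$ and compute intersection numbers on a nearby divisor. Put $k=1$ when $q(Y,Y)>0$.

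\begin{lem}
\label{deform}
Suppose $q(Y,Y)>0$ or $Y$ is of Lagrangian type. Then $(X,kY)$ has a flat deformation $(X_t,Y_t)$ over a smooth base with the following property for very general $t$. In the first case $Y_t$ is ample. In the second case the pair $(X_t,Y_t)$ is diffeomorphic to $(X',\pi^{-1}(D))$, with $D\subset\P^n$ a generic hypersurface of degree $d$.
\end{lem}

\begin{prf}
Let $L=\O(kY)$. In the first case Matsushita and Zhang~\cite{mz} provide a birational holomorphic symplectic model $X'$ on which the transform $L'$ of $L$ is nef and big. In the second case let $L'=\pi^*\O(d)$. The birational map is an isomorphism in codimension one, so $h^0(L)=h^0(L')$. The latter number is constant under small deformations of $(X',L')$. This follows from Kawamata-Viehweg vanishing in the first case. In the second it is a theorem of Matsushita~\cite{mat16}, and the fibration deforms along with $L'$.

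By Huybrechts~\cite{huybrechts}, $X$ and $X'$ give points with the same period in one component of the moduli space of marked manifolds. The Local Torelli Theorem then identifies the deformation spaces of $(X,L)$ and $(X',L')$. At a very general point the Picard group is generated by a single class of non-negative square. Over such a period the component has only one point~\cite[Theorem~2.2]{markman}, so $(X_t,L_t)\cong(X'_t,L'_t)$.

It follows that $h^0(L_t)$ takes its generic value at $t=0$. By Grauert's Theorem the spaces $\H^0(L_t)$ form a vector bundle. We take as our base a neighbourhood, in its total space, of the section defining $kY$. In the first case a very general $X_t$ is projective~\cite{huybrechts} of Picard rank one, so $Y_t$ is ample. In the second case the smooth members of the systems $|L'_t|$ form a connected family, and we apply Ehresmann's Theorem.
\end{prf}

\begin{lem}
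\label{vertical}
Let $i:Y'=\pi^{-1}(D)\hookrightarrow X'$ with $D$ generic. Every class in $\H^2(Y',\R)$ can be written as $i^*\alpha+v$ with $i_*v=0$. We can take $v=0$ if $n\geq 4$, and we can take $i_*(v^2)$ proportional to $Y'^3$ if $n=3$.
\end{lem}

\begin{prf}
Let $D$ vary. The total space of the family of divisors $Y'$ is a projective bundle over $X'$. By Deligne's theorems~\cite[II, 4.1.1 and 4.2.6]{deligne}, the monodromy invariant part of $\H^2(Y',\R)$ is therefore $i^*\H^2(X',\R)$, and it has a complement with no trivial factor. The map $i_*$ is monodromy invariant, so it vanishes on this complement. This settles the case $n=2$.

Let $n\geq 3$. By the Decomposition Theorem~\cite{bbd}, $R\pi_*\R=\bigoplus_j\mathcal{P}_j[-j]$, where $\mathcal{P}_j$ is a semisimple perverse sheaf dual to $\mathcal{P}_{4n-j}$. A summand of $\mathcal{P}_j$ with support of dimension $s$ contributes to the cohomology of a fibre in degree $j-s$. All fibres have dimension $n$~\cite{mat00}, so $j\leq 2n+s\leq 3n$, and $j=3n$ forces $s=n$. By duality
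$$R\pi_*\R=\R\oplus\mathcal{K},\qquad\mathcal{K}=\bigoplus_{j>n}\mathcal{P}_j[-j].$$
Since $\P^n\backslash D$ is affine, Artin vanishing gives $\H^3_c(\P^n\backslash D,\mathcal{K})=0$. Hence $\H^2(\P^n,\mathcal{K})\rightarrow\H^2(D,\mathcal{K})$ is surjective, and
$$\H^2(Y',\R)=i^*\H^2(X',\R)+\pi^*\H^2(D,\R).$$
We can therefore take $v$ to be the pull-back of a primitive class on $D$, and then $i_*v=0$. There are no non-zero primitive classes of degree two if $n\geq 4$. If $n=3$ then $v^2$ is a multiple of the class of a fibre.
\end{prf}

The next statement is a Hodge Index Theorem on $Y$. It makes no assumption on the singularities.

\begin{prp}
\label{index}
Suppose $q(Y,Y)>0$ or $Y$ is of Lagrangian type. Let $a$ be the first Chern class of a line bundle on $Y$, with $\int_Ya\ssb^{n-1}=0$. Then
$$\int_Ya^2\omega\ssb^{n-2}\leq 0.$$
If $q(Y,Y)>0$ and equality holds, then $\int_Ya\,\omega^{2n-2}=0$.
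\end{prp}

\begin{prf}
The family $Y_t$ of Lemma~\ref{deform} is proper. So after shrinking the base, $a$ extends to a cohomology class on its total space. The integral over $Y_t$ of a polynomial in $a$ and in classes from $\H^*(X_t)=\H^*(X)$ is independent of $t$. For very general $t$ we write $a|_{Y_t}=\alpha|_{Y_t}+v$ with $\alpha\in\H^2(X,\R)$. If $Y_t$ is ample we take $v=0$, by the Lefschetz Hyperplane Theorem; otherwise we use Lemma~\ref{vertical}. Returning to $t=0$, we obtain
\begin{equation}
\label{numerical}
\int_Ya\beta=\int_X\alpha Y\beta\qquad\mbox{for all }\beta\in\H^{4n-4}(X,\C).
\end{equation}

Take $\beta=\omega\sigma^{n-1}\bar{\sigma}^{n-2}$. The left side vanishes, as one sees from its type on a resolution of $Y$. By Fujiki's relation the right side is a non-zero multiple of $q(\alpha,\sigma)q(Y,\omega)$. Hence $\alpha$ has type $(1,1)$. Taking $\beta=\ssb^{n-1}$ then gives $q(\alpha,Y)=0$. Therefore $q(\alpha,\alpha)\leq 0$, and when $q(Y,Y)>0$ equality holds only for $\alpha=0$.

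Put $\gamma=\omega\ssb^{n-2}$. From~(\ref{numerical}) and Fujiki's relation,
$$\int_Ya^2\gamma=c'q(\alpha,\alpha)q(Y,\omega)+\int_Y(a-\alpha)^2\gamma.$$
It remains to show that the last term, which equals $\frac{1}{k}\int_{Y_t}v^2\gamma$, is not positive. It is zero if $q(Y,Y)>0$ or $n\geq 4$, since then $v=0$. If $q(Y,Y)=0$ and $n=3$ it is a multiple of $\int_XY^3\omega\sigma\bar{\sigma}=0$. If $n=2$ then $\int_Y(a-\alpha)\omega^2=0$ by~(\ref{numerical}), and the usual Hodge Index Theorem on a resolution of $Y$ gives $\int_Y(a-\alpha)^2\omega\leq 0$. The last assertion follows from~(\ref{numerical}) with $\alpha=0$.
\end{prf}

\begin{prf}{\bf of Theorem~\ref{campana}}
The first case is known for any hypersurface. Indeed $Y$ is uniruled by Boucksom~\cite[Proposition~4.7]{boucksom}. The pull-back of $\sigma$ to a covering family of rational curves comes from the base of the family, so these curves are tangent to $F$ (cf.~\cite[Lemma~10]{sawon}).

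In the other cases, consider a linear system without fixed components which is spanned by $1$ and by some non-constant first integrals. Let $W_1$ and $W_2$ be generic members. They have no common component, and all their components are invariant, so $\sigma^{n-1}$ vanishes on them. Choose $l>0$ such that $lW_1$ is Cartier, and let $a$ be its class. Then $\int_Ya\ssb^{n-1}=0$, so Proposition~\ref{index} applies. On the other hand, $a^2$ is represented by an effective cycle with support $W_1\cap W_2$. The integral of $\omega\ssb^{n-2}$ over a component of this cycle is non-negative, and it is zero only if $\sigma^{n-2}$ vanishes there. Hence equality holds in the proposition, and $\sigma^{n-2}$ vanishes on $W_1\cap W_2$. For $n=2$ this means that the intersection is empty.

If $q(Y,Y)>0$, the proposition now says that $W_1$ has degree zero, which is absurd. So all first integrals are constant, and Bonnet's Theorem gives the third statement.

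Suppose $Y$ is of Lagrangian type, and let $f$ and $g$ be algebraically independent first integrals. Using the system spanned by $1$, $f$, and $g$, we see that $n\geq 3$ and that $\sigma^{n-2}$ vanishes on a generic fibre of $(f,g)$. In other words, $df$ and $dg$ are orthogonal in the dual of the symplectic bundle $TY/F$. The differentials of all first integrals therefore span an isotropic subspace, which has dimension at most $n-1$. By Bonnet's Theorem the closure of a very general leaf has dimension at least $n$. But the transform of $Y$ in $X'$ is a union of fibres of $\pi$, whose components are Lagrangian~\cite{mat00}. The one through a generic point of $Y$ is invariant, so the closure of a very general leaf is the transform of such a component.
\end{prf}

\section{Hypersurfaces of contact type}

In this section $X$ is a compact K{\"a}hler holomorphic symplectic manifold of dimension $2n\geq 4$. Following~\cite[Section~7]{sawon}, a hypersurface $Y$ is of {\em contact type\/} if there are a line bundle $L$ on $Y$ with $K_Y\cong L^{-n}$ and a form $\theta\in\H^0(Y,\Omega^1_Y\otimes L)$ such that $\theta\wedge(d\theta)^{n-1}$ has no zeros on $\Ysm$. If $Y$ is singular, we take $K_Y=\O(Y)|_Y$ and $\Omega^1_Y$ to be the sheaf of K{\"a}hler differentials. The following is Conjecture~19 of~\cite{sawon}.

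\begin{thm}
If $Y$ is of contact type then the closure of the generic leaf is a rational curve. If $Y$ is also smooth then it is a $\P^1$-bundle over its space of leaves.
\end{thm}

\begin{prf}
Let $\mu:\hat{Y}\rightarrow Y$ be a K{\"a}hler resolution, with induced foliation $\hat{F}$. Brunella~\cite{brunella} proved that a foliation by curves on a compact K{\"a}hler manifold is a foliation by rational curves if its canonical bundle is not pseudo-effective. Suppose then that $K_{\hat{F}}$ is pseudo-effective.

The form $\mu^*\sigma^{n-1}$ is a non-zero section of $\hat{F}\otimes K_{\hat{Y}}\subset\Omega^{2n-2}_{\hat{Y}}$, so $K_{\hat{Y}}$ is pseudo-effective too. By subadjunction $K_{\hat{Y}}=\mu^*K_Y+R_1-R_2$, where $R_1$ and $R_2$ are effective and $R_1$ is exceptional over the normalization of $Y$. Thus $\mu^*K_Y+R_1$ is pseudo-effective. So is $\mu^*K_Y$, because plurisubharmonic functions on a normal space extend across analytic subsets of codimension two. Hence $\mu^*L^{-1}$ is pseudo-effective.

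Demailly~\cite{demailly} proved that, on a compact K{\"a}hler manifold, a holomorphic one-form with values in the dual of a pseudo-effective line bundle has integrable kernel. Applied to $\mu^*\theta$ this gives $\theta\wedge d\theta=0$, a contradiction. This proves the first statement.

If $Y$ is smooth then the generic leaf is $\P^1$. By global stability~\cite{pereira} every leaf is compact with finite holonomy. Each leaf is then an {\'e}tale quotient of a generic one, and so is also $\P^1$. Now~\cite[Lemma~5]{sawon} and the remark following it give the second statement.
\end{prf}

\end{document}
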